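\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bD{\mathbb D}
\newcommand\bN{\mathbb N}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\base{\mathbf o}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand\SGK{\cS(G)^{\Int(K)}}

\title[An elementary proof of the Schwartz correspondence]{An elementary proof of the Schwartz correspondence\\ for the complex motion group on $\bC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

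\begin{document}

\begin{abstract}
The Gelfand spectrum of a strong Gelfand pair $(G,K)$ of polynomial growth can be realized as a closed subset of a Euclidean space. The \emph{Schwartz correspondence} asserts that the spherical transform identifies the $K$-central Schwartz functions on $G$ with the restrictions of Schwartz functions to this set.

Astengo, Di Blasio and Ricci established it for $G=U_2\ltimes\bC^2$ and $K=U_2$. We give a short elementary proof, which also produces a continuous linear extension operator. For a function of compact support, Newton's interpolation formula extends the transform of each $K$-type component to an entire function, with bounds that are uniform over the $K$-types. The general case follows by dilation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of polynomial growth and $K$ a compact subgroup. A function on $G$ is \emph{$K$-central} if it is invariant under the group $\Int(K)$ of conjugations by elements of $K$, and $(G,K)$ is a \emph{strong Gelfand pair} if the integrable $K$-central functions commute under convolution.

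For such a pair, fix symmetric generators $\cD=\{D_1,\dots,D_d\}$ of the algebra $\bD(G)^{\Int(K)}$ of left-invariant differential operators that commute with $\Int(K)$. A \emph{spherical function} is a $K$-central joint eigenfunction of the $D_a$ with value $1$ at the identity. It is determined by its $d$-tuple $\xi$ of eigenvalues, and we call it $\varphi_\xi$. The $\xi$ for which $\varphi_\xi$ is bounded form a closed set $\Sigma_\cD\subset\bR^d$, homeomorphic to the Gelfand spectrum \cite{FR,ADR3}. The spherical transform of a $K$-central function $f$ is
\[
\cG f(\xi)=\int_Gf(x)\,\varphi_\xi(x\inv)\,dx\ ,\qquad \xi\in\Sigma_\cD\ .
\]
Let $\cS(\Sigma_\cD)$ be the space of restrictions to $\Sigma_\cD$ of functions in $\cS(\bR^d)$, with the quotient topology. The \emph{Schwartz correspondence} is the following property, which is known to be independent of $\cD$ \cite{ADR3}:
\begin{enumerate}
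\item[(S)] $\cG$ is a topological isomorphism of $\SGK$ onto $\cS(\Sigma_\cD)$.
\end{enumerate}

The analogous property of ordinary Gelfand pairs has been proved for the Heisenberg groups \cite{ADR1,ADR2} and for many other nilpotent groups \cite{FRY1,FRY2}. For strong pairs, Astengo, Di Blasio and Ricci have treated the case of abelian $K$ \cite{ADR3}, the complex motion group $M_2(\bC)=U_2\ltimes\bC^2$ \cite{ADR4}, and the real motion groups in dimensions $3$ and $4$ \cite{ADR5}. Our purpose is to give a simpler proof of the main theorem of \cite{ADR4}, in a slightly stronger form.

\begin{theorem}\label{main}
Let $(G,K)=\big(M_2(\bC),U_2\big)$, with the generators $\cD$ in \eqref{generators}. Then {\rm(S)} holds. Moreover, there is a continuous linear map $\cE:\SGK\to\cS(\bR^4)$ such that $\cE f=\cG f$ on $\Sigma_\cD$.
\end{theorem}

A $K$-type of dimension $n+1$ contributes to $\Sigma_\cD$ a plane fan of $n+1$ half-lines. The difficulty is to extend $\cG f$ smoothly across the vertex of each fan, with estimates that grow at most polynomially in $n$.

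In \cite{ADR4} the extension is constructed twice. The first construction uses the decomposition of a space of matrices into irreducible components, a division lemma and Schwarz's theorem on smooth invariants, and gives no control in $n$. It serves to show that the overdetermined linear systems for the Taylor coefficients at the vertex are solvable. In the second construction, the solutions are estimated through Vandermonde determinants, the formal series is realized by Borel's method and transferred back to the group, and the flat remainder is extended separately. A diagonal argument and the open mapping theorem complete the proof. The same plan is followed in \cite{ADR5}.

We avoid formal series by passing to functions for which the series converges. There are three steps.
\begin{enumerate}[(i)]
\item If $f(k,z)$ is supported where $|z|\le1$, an explicit power series extends $\cG f$ from each fan to an \emph{entire} function. In suitable linear coordinates its bounds do not depend on $n$ (Lemma~\ref{entire}).
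\item Away from the vertex the half-lines are separated, so that bump functions give an extension. One cut-off joins it to the previous one (Lemma~\ref{ball}).
\item The fans are invariant under dilations. A general $f$ is a sum of dilates of functions as in (i), and the rapid decay of $f$ absorbs the powers of the dilation factor (Subsection~\ref{s:dyadic}).
\end{enumerate}
The inverse transform plays no role in these steps. It is estimated afterwards by Fourier inversion. From the literature on Gelfand pairs we assume only what is needed to state Theorem~\ref{main}, namely the general facts above and the list of generators.

Several ingredients have been used before. The matrix-valued model and the description of the spectrum, which we prove again in Section~\ref{s:spectrum}, are from \cite{RS,ADR4}. The degree bound in Lemma~\ref{differences} is equivalent to one half of \cite[Lemma~6.2(i)]{ADR4}; we derive it from a classical identity for Bernstein polynomials. The bump function formula \eqref{v} is the one applied to flat transforms in \cite[Prop.~8.7]{ADR4}, and Newton's formula is used for the inverse transform in \cite[Prop.~7.4]{ADR4}. The closest precedent for step (i) is the work of D\'\i az Mart\'\i n and Saal \cite{DS}, who use power series to extend the transforms of compactly supported invariant scalar functions on $\bR^d$. A dyadic partition is combined with homogeneity, on the transform side and for another purpose, in \cite[Sect.~6]{ADR2}. Finally, continuity of $\cG\inv$ is known in much greater generality \cite[Prop.~4.2.1]{Mar}, and our direct proof of it uses the standard functional calculus by Fourier integrals, cf.~\cite{Dix}.

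\section{Notation and preliminaries}

\subsection{The group and the Schwartz norms}
From now on $K=U_2$ and $G=K\ltimes\bC^2$, with product $(k,z)(k',z')=(kk',z+kz')$ and Haar measure $dk\,dz$, where $dk$ has mass $1$. Thus $f$ is $K$-central when $f(hkh\inv,hz)=f(k,z)$ for all $h\in K$. The space $\cS(G)$ is defined by the seminorms $\sup\,(1+|z|)^N|Y\partial_z^\alpha f(k,z)|$, where $Y$ is a left-invariant differential operator on $K$.

Points of $\bC^2$ are columns, $\base={}^t(0,1)$, and $\langle z,\zeta\rangle=\operatorname{Re}(\zeta^*z)$ is the scalar product of $\bC^2=\bR^4$. Matrices carry the operator norm. For a scalar or matrix-valued function $u$ on $\bR^d$ we set
\[
\|u\|_{(N)}=\max_{|\alpha|\le N}\sup_x\,(1+|x|)^N\|\partial^\alpha u(x)\|\ ,\qquad
\widehat u(\zeta)=\int u(x)\,e^{-i\langle x,\zeta\rangle}\,dx\ .
\]
Integration by parts gives, with a constant independent of the size of the matrices,
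\begin{equation}\label{fourier}
\|\widehat u\|_{(N)}\le C_N\|u\|_{(N+d+1)}\ .
\end{equation}
We fix once and for all $\eta\in C_c^\infty\big((-\frac12,\frac12)\big)$ with $\eta(0)=1$.

\subsection{Representations of $U_2$}
A basis of $\mathfrak u_2$ is
\[
X_1=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\quad
X_2=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
X_3=\begin{bmatrix}0&i\\i&0\end{bmatrix},\quad X_4=iI\ .
\]
Let $V_n$ be the space of homogeneous polynomials of degree $n$ in a row vector $w=(w_1,w_2)$, with orthonormal basis $e_j=\binom nj^{1/2}w_1^jw_2^{n-j}$, $0\le j\le n$. Matrix entries refer to this basis. The irreducible unitary representations of $K$ are
\[
[\tau_{m,n}(k)p](w)=(\det k)^{(m-n)/2}\,p(wk)\ ,\qquad p\in V_n\ ,
\]
where $(m,n)$ ranges over $E=\{(m,n):n\in\bN,\ m\in n+2\bZ\}$. (They are the contragredients of those with the same labels in \cite{ADR4}.) With $\tau=\tau_{m,n}$ and $t_j=2j-n$,
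\[
d\tau(X_1)e_j=it_je_j\ ,\qquad -\sum_{a=1}^3d\tau(X_a)^2=n(n+2)I\ ,\qquad d\tau(X_4)=imI\ .
\]
As $X_1,X_2,X_3$ are conjugate, $\|d\tau(X_a)\|=n$ for $a\le3$. We extend $d\tau$ complex-linearly to $\mathfrak{gl}_2(\bC)$.

A function $F:\bC^2\to\End(V_n)$ is \emph{equivariant} if
\[
F(kz)=\tau(k)F(z)\tau(k)\inv\ ,\qquad k\in K\ .
\]
This condition does not involve $m$. It is preserved by the Fourier transform, by dilations and by multiplication by radial functions. We write $\cS_n$ for the space of equivariant Schwartz functions. \emph{Constants denoted by $C$, with or without subscripts, never depend on $m$ or $n$.}

\subsection{Invariant differential operators}
We regard the $X_a$ as left-invariant vector fields on $G$, and denote by $Z_j,\bar Z_j$ the left-invariant fields that equal $\partial_{z_j},\partial_{\bar z_j}$ at the identity. Put $\Delta_j=-4Z_j\bar Z_j$. The pair $(G,K)$ is a strong Gelfand pair \cite{RS}, and $\bD(G)^{\Int(K)}$ is generated by
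\begin{equation}\label{generators}
\begin{aligned}
D_1&=\Delta_1+\Delta_2\ ,\qquad D_3=-X_1^2-X_2^2-X_3^2\ ,\qquad D_4=iX_4\ ,\\
D_2&=i(\Delta_2-\Delta_1)X_1-4(\bar Z_1Z_2-Z_1\bar Z_2)X_2+4i(Z_1\bar Z_2+\bar Z_1Z_2)X_3\ .
\end{aligned}
\end{equation}
This is the system $\cD$ of \cite[Sect.~3]{ADR4}, obtained by symmetrizing the fundamental invariants in \cite[Thm.~7.5]{FRY1}.

\section{$K$-types and the embedded spectrum}\label{s:spectrum}

This section translates the problem into one about the spaces $\cS_n$. For a function $f$ on $G$ let
\[
A_{m,n}f(z)=\int_Kf(k,z)\,\tau_{m,n}(k)\,dk\ .
\]

\begin{lemma}\label{types}
The map $f\mapsto(A_{m,n}f)_{(m,n)\in E}$ is a topological isomorphism of $\cS(G)$ onto the space of families of functions $F_{m,n}\in\cS\big(\bC^2,\End(V_n)\big)$ for which the norms
\begin{equation}\label{families}
\sup_{(m,n)\in E}(1+|m|+n)^N\|F_{m,n}\|_{(N)}\ ,\qquad N\in\bN\ ,
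\end{equation}
are finite. The function $f$ is $K$-central if and only if every $A_{m,n}f$ is equivariant.
\end{lemma}

\begin{proof}
The Laplacian $-\sum_{a=1}^4X_a^2$ of $K$ multiplies $\tau_{m,n}$ by $n(n+2)+m^2$. Repeated integration by parts on $K$ therefore bounds \eqref{families} by seminorms of $f$. By the Peter--Weyl theorem the inverse map is
\begin{equation}\label{PW}
f(k,z)=\sum_{(m,n)\in E}(n+1)\tr\big(\tau_{m,n}(k)\inv F_{m,n}(z)\big)\ .
\end{equation}
It is continuous into $\cS(G)$, because applying $p$ of the fields $X_a$ to $\tau_{m,n}(k)\inv$ gives a matrix of norm at most $(|m|+n)^p$. The last assertion follows from the substitution $k\mapsto hkh\inv$ in the two formulas.
\end{proof}

The operator $D_2$ will correspond to the matrix
\[
H_n(\zeta)=d\tau_{m,n}\big(|\zeta|^2I-2\zeta\zeta^*\big)\ .
\]
Since $|\zeta|^2I-2\zeta\zeta^*\in i\,\mathfrak{su}_2$, this matrix is Hermitian and independent of $m$. It is an equivariant quadratic polynomial in $\zeta$, with coefficients of norm at most $Cn$, and
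\begin{equation}\label{H}
H_n(\sqrt s\,\base)=\diag(t_0s,\dots,t_ns)\ ,\qquad s\ge0\ .
\end{equation}

Let $F\in\cS_n$. By equivariance, $\widehat F(\sqrt s\,\base)$ commutes with $\tau_{m,n}\big(\diag(e^{i\theta},1)\big)$ for all $\theta$, so it is diagonal. Also, $\widehat F(0)$ is scalar by Schur's lemma. We can then define a function $\cG_nF$ on the fan
\[
\Sigma^n=\{(s,t_js):s\ge0,\ 0\le j\le n\}
\qquad\text{by}\qquad
\cG_nF(s,t_js)=\widehat F(\sqrt s\,\base)_{jj}\ .
\]
These entries determine $\widehat F$, so that $\cG_n$ is injective on $\cS_n$.

\begin{proposition}\label{spectrum}
We have $\Sigma_\cD=\bigcup_{(m,n)\in E}\Sigma^n\times\{(n(n+2),m)\}$ and, for $f\in\SGK$,
\begin{equation}\label{transform}
\cG f\big(\xi_1,\xi_2,n(n+2),m\big)=\cG_n(A_{m,n}f)(\xi_1,\xi_2)\ ,\qquad(\xi_1,\xi_2)\in\Sigma^n\ .
\end{equation}
In particular, $\cG$ is injective on $\SGK$.
\end{proposition}

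\begin{proof}
Let $\tau=\tau_{m,n}$ and $\Theta_\zeta(k,z)=e^{i\langle z,\zeta\rangle}\tau(k)\inv$. The fields $Z_j$, $\bar Z_j$, $X_a$ multiply $\Theta_\zeta$ on the left by $\frac i2\bar\omega_j$, $\frac i2\omega_j$, $-d\tau(X_a)$ respectively, where $\omega=k\inv\zeta$. Substituting in \eqref{generators} we find $D_2\Theta_\zeta=H_n(\omega)\Theta_\zeta=\Theta_\zeta H_n(\zeta)$, and altogether
\[
D_a\Theta_\zeta=\Theta_\zeta\,\sigma_a(\zeta)\ ,\qquad
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\big(|\zeta|^2,\,H_n(\zeta),\,n(n+2),\,m\big)\ .
\]

Take $\zeta=\sqrt s\,\base$. By \eqref{H}, the entry $(\Theta_\zeta)_{jj}$ is a bounded joint eigenfunction, with value $1$ at the identity and eigenvalues $\xi=(s,t_js,n(n+2),m)$. Its average under $\Int(K)$ is therefore $\varphi_\xi$, and $\xi\in\Sigma_\cD$. For $K$-central $f$ the averaging does not change the integral defining $\cG f(\xi)$. As $(k,z)\inv=(k\inv,-k\inv z)$,
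\[
\cG f(\xi)=\int_K\int_{\bC^2}f(k,z)\,e^{-i\langle k\inv z,\zeta\rangle}\,\tau(k)_{jj}\,dz\,dk\ .
\]
Replacing $z$ by $kz$ and using $f(k,kz)=f(k,z)$, we obtain \eqref{transform}.

It remains to see that $\Sigma_\cD$ has no other points. By \eqref{PW} and Fourier inversion, every $f\in\cS(G)$ is a superposition of the functions $\tr\big(\Theta_\zeta\,\widehat{A_{m,n}f}(\zeta)\big)$. Hence $D_a$ acts on $\widehat{A_{m,n}f}$ as left multiplication by $\sigma_a$, and by density the same is true for tempered distributions $f$. Given $\xi\in\Sigma_\cD$, choose $(m,n)$ such that the bounded function $\Phi=A_{m,n}\varphi_\xi$ is not zero. Then $(\sigma_a-\xi_a)\widehat\Phi=0$ for each $a$. At a point $\zeta$ of the support of $\widehat\Phi$, none of the matrices $\sigma_a(\zeta)-\xi_a$ can be invertible. By \eqref{H} and equivariance, $\xi=(|\zeta|^2,t_j|\zeta|^2,n(n+2),m)$ for some $j$.
\end{proof}

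\section{Schwartz correspondence for $\End(V_n)$-valued functions}

The substance of the proof lies in the following statement.

\begin{theorem}\label{reduced}
For every $n$ there are linear maps $\cE_n:\cS_n\to\cS(\bR^2)$ and $\cT_n:\cS(\bR^2)\to\cS_n$ such that, for all $N\in\bN$,
\begin{enumerate}[\rm(i)]
\item $\cE_nF=\cG_nF$ on $\Sigma^n$, and $\|\cE_nF\|_{(N)}\le C_N(n+1)^{5N}\|F\|_{(4N+10)}$;
\item $\cG_n\cT_ng=g$ on $\Sigma^n$, and $\|\cT_ng\|_{(N)}\le C_N(n+1)^{N+5}\|g\|_{(3N+21)}$.
\end{enumerate}
\end{theorem}

Part (i) occupies the first three subsections and part (ii) the last. The values of the exponents are of no importance.

\subsection{Equivariant polynomials}

\begin{lemma}\label{differences}
Let $P$ be an equivariant $\End(V_n)$-valued polynomial on $\bC^2=\bR^4$ of degree at most $2\ell$. There are numbers $c_q$, depending linearly on $P$, such that
\[
P(\base)_{jj}=\sum_{q=0}^{\min(\ell,n)}c_q\binom jq\quad(0\le j\le n)\ ,\qquad |c_q|\le2^q\|P(\base)\|\ .
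\]
\end{lemma}

\begin{proof}
By equivariance $P(\base)$ is diagonal, say $P(\base)=\diag(b_0,\dots,b_n)$. Newton's interpolation formula reads
\[
b_j=\sum_{q=0}^nc_q\binom jq\ ,\qquad\text{where}\quad c_q=\sum_{j=0}^q(-1)^{q-j}\binom qjb_j\ .
\]
The bound on $c_q$ is clear, and we must show that $c_q=0$ for $q>\ell$. For the rotation $k_\theta=\left[\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right]$ we have
\[
\tau_{m,n}(k_\theta)e_0=(w_1\sin\theta+w_2\cos\theta)^n=\sum_{j=0}^n\binom nj^{1/2}\sin^j\theta\,\cos^{n-j}\theta\ e_j\ .
\]
Equivariance and the identity $\sum_j\binom nj\binom jqx^j(1-x)^{n-j}=\binom nqx^q$ give
\[
P(k_\theta\inv\base)_{00}=\sum_{j=0}^n\binom nj b_j\sin^{2j}\theta\,\cos^{2(n-j)}\theta=\sum_{q=0}^n\binom nq c_q\sin^{2q}\theta\ .
\]
The left-hand side is a trigonometric polynomial of degree at most $2\ell$, while $\sin^{2q}\theta$ has degree exactly $2q$. So $c_q=0$ for $q>\ell$.
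\end{proof}

\subsection{Extensions for functions supported in the unit ball}
In this subsection we use the coordinates
\begin{equation}\label{coordinates}
s=\xi_1\ ,\qquad y=(\xi_2+n\xi_1)/2\ ,
\end{equation}
in which $\Sigma^n$ consists of the half-lines $y=js$, $s\ge0$, for $j=0,\dots,n$. The function to be extended takes at $(s,js)$ the value
\[
\gamma_j(s)=\widehat F(\sqrt s\,\base)_{jj}\ .
\]
The point of the next lemma is that $n$ does not appear in the estimate.

\begin{lemma}\label{entire}
Let $F\in\cS_n$ be supported in $\{|z|\le1\}$. There is an entire function $u$ of two variables, depending linearly on $F$, such that $u(s,js)=\gamma_j(s)$ for $s\ge0$, $0\le j\le n$, and
\[
|u(s,y)|\le2\cosh\big(\sqrt{2R}\,\big)\,\|F\|_{L^1}\qquad\text{for } s,y\in\bC,\quad |s|,|y|\le R\ .
\]
\end{lemma}

\begin{proof}
Equivariance under $-I$ shows that $F$ is even. Hence $\widehat F=\sum_{\ell\ge0}P_\ell$, where
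\[
P_\ell(\zeta)=\frac{(-1)^\ell}{(2\ell)!}\int_{|z|\le1}\langle z,\zeta\rangle^{2\ell}F(z)\,dz
\]
is an equivariant polynomial, homogeneous of degree $2\ell$. The numbers $c_{\ell,q}$ attached to $P_\ell$ by Lemma~\ref{differences} satisfy $|c_{\ell,q}|\le2^q\|F\|_{L^1}/(2\ell)!$. Define
\[
u(s,y)=\sum_{\ell=0}^\infty\ \sum_{q=0}^{\min(\ell,n)}c_{\ell,q}\,s^{\ell-q}\,\frac{y(y-s)\cdots\big(y-(q-1)s\big)}{q!}\ .
\]
If $|s|,|y|\le R$, the fraction has modulus at most $R\cdot2R\cdots qR/q!=R^q$. The series is thus dominated by
\[
\|F\|_{L^1}\sum_{\ell\ge0}\frac{2^{\ell+1}R^\ell}{(2\ell)!}=2\cosh\big(\sqrt{2R}\,\big)\,\|F\|_{L^1}\ ,
\]
and $u$ is entire. For $y=js$ the fraction equals $s^q\binom jq$, so that $u(s,js)=\sum_\ell s^\ell P_\ell(\base)_{jj}=\gamma_j(s)$.
\end{proof}

\begin{lemma}\label{ball}
Let $F\in\cS_n$ be supported in $\{|z|\le1\}$. Then $\cG_nF$ has an extension $\cE_n^0F\in\cS(\bR^2)$, depending linearly on $F$, such that for all $N$
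\[
\|\cE_n^0F\|_{(N)}\le C_N(n+1)^{5N}\|F\|_{(2N+5)}\ .
\]
\end{lemma}

\begin{proof}
Set $v(s,y)=0$ for $s\le0$ and
\begin{equation}\label{v}
v(s,y)=\sum_{j=0}^n\gamma_j(s)\,\eta\Big(\frac ys-j\Big)\qquad\text{for }s>0\ .
\end{equation}
This function vanishes outside the closed sector $|y|\le(n+1)s$, so it is smooth away from the origin, and $v(s,js)=\gamma_j(s)$ for $s>0$. Fix $\chi\in C_c^\infty(\bR^2)$, independent of $n$ and equal to $1$ on $[-1,1]^2$. With $u$ as in Lemma~\ref{entire},
\[
g=\chi u+(1-\chi)v
\]
is smooth on $\bR^2$, and $g(s,js)=\gamma_j(s)$ for all $s\ge0$. Cauchy's inequalities give $\|\chi u\|_{(N)}\le C_N\|F\|_{(0)}$.

On the support of $(1-\chi)v$ we have $|y|\le(n+1)s$ and $\max(s,|y|)\ge1$. Therefore
\begin{equation}\label{sector}
s\inv\le n+1\ ,\qquad|y/s|\le n+1\ ,\qquad 1+|(s,y)|\le2(n+1)(1+\sqrt s)^2\ .
\end{equation}
The terms in \eqref{v} have disjoint supports in $\{s>0\}$. By the chain rule, a derivative of order at most $N$ of the $j$-th term is a linear combination, with coefficients independent of $j$ and $n$, of the functions
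\[
\big[\partial_r^a\widehat F(r\base)_{jj}\big]_{r=\sqrt s}\ \eta^{(b)}\Big(\frac ys-j\Big)\,s^{-c}\Big(\frac ys\Big)^d\ ,
\]
where $a,b\le N$, $c,d\ge0$ and $c+d\le2N$. So \eqref{sector} yields $\|(1-\chi)v\|_{(N)}\le C_N(n+1)^{3N}\|\widehat F\|_{(2N)}$ and, by \eqref{fourier},
\[
\|g\|_{(N)}\le C_N(n+1)^{3N}\|F\|_{(2N+5)}\ .
\]
Finally put $\cE_n^0F(\xi_1,\xi_2)=g(s,y)$. The linear map \eqref{coordinates} and its inverse have norm at most $C(n+1)$, so this substitution costs a factor $C_N(n+1)^{2N}$.
\end{proof}

\subsection{Extensions for general Schwartz functions}\label{s:dyadic}

\begin{proof}[Proof of Theorem~\ref{reduced}\,{\rm(i)}]
Fix a smooth radial function $\psi$ on $\bC^2$, supported in $\{|z|\le1\}$ and equal to $1$ for $|z|\le\frac12$. Given $F\in\cS_n$, set
\[
F_0=\psi F\ ,\qquad F_\nu(z)=\big(\psi(z)-\psi(2z)\big)F(2^\nu z)\quad(\nu\ge1)\ .
\]
These functions belong to $\cS_n$ and are supported in the unit ball. For $\nu\ge1$ they vanish when $|z|\le\frac14$, whence
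\begin{equation}\label{pieces}
\|F_\nu\|_{(N)}\le C_{M}\,2^{\nu(N-M)}\|F\|_{(M)}\ ,\qquad \nu\ge0,\quad M\ge N\ .
\end{equation}
Moreover $F=\sum_\nu F_\nu(2^{-\nu}\,\cdot\,)$ in $L^1$. Taking Fourier transforms, $\cG_nF(\xi)=\sum_\nu16^\nu\,\cG_nF_\nu(4^\nu\xi)$ for $\xi\in\Sigma^n$. We therefore define
\[
\cE_nF(\xi)=\sum_{\nu=0}^\infty16^\nu\,(\cE_n^0F_\nu)(4^\nu\xi)\ ,\qquad\xi\in\bR^2\ .
\]
The dilation $\xi\mapsto4^\nu\xi$ multiplies the norm $\|\cdot\|_{(N)}$ by at most $4^{\nu N}$. By Lemma~\ref{ball} and \eqref{pieces}, the $\nu$-th term has norm at most
\[
C_N\,2^{\nu(2N+4)}(n+1)^{5N}\|F_\nu\|_{(2N+5)}\le C'_N\,2^{-\nu}(n+1)^{5N}\|F\|_{(4N+10)}\ .
\]
So the series converges in $\cS(\bR^2)$ to an extension of $\cG_nF$ with the stated bound.
\end{proof}

\subsection{The inverse transform}

\begin{proof}[Proof of Theorem~\ref{reduced}\,{\rm(ii)}]
For $g\in\cS(\bR^2)$, the functional calculus of the Hermitian matrix $H_n(\zeta)$ defines
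\[
M_g(\zeta)=g\big(|\zeta|^2,H_n(\zeta)\big)=\frac1{(2\pi)^2}\int_{\bR^2}\widehat g(\lambda)\,e^{iB(\lambda,\zeta)}\,d\lambda\ ,
\]
where $B(\lambda,\zeta)=\lambda_1|\zeta|^2I+\lambda_2H_n(\zeta)$. The function $M_g$ is equivariant, and $M_g(\sqrt s\,\base)_{jj}=g(s,t_js)$ by \eqref{H}. We take for $\cT_ng$ its inverse Fourier transform. In view of \eqref{fourier}, it suffices to prove that
\begin{equation}\label{Mg}
\|M_g\|_{(N)}\le C_N(n+1)^N\|g\|_{(3N+6)}\ .
\end{equation}

All derivatives of $B$ in $\zeta$ have norm at most $C\rho$, where $\rho=(n+1)(1+|\lambda|)(1+|\zeta|)$. Iterating Duhamel's formula
\[
\partial e^{iB}=i\int_0^1e^{itB}(\partial B)\,e^{i(1-t)B}\,dt\ ,
\]
in which the exponentials are unitary, we get $\|\partial_\zeta^\alpha e^{iB}\|\le C_N\rho^N$ for $|\alpha|\le N$. Integration in $\lambda$ and \eqref{fourier} give
\[
\|\partial^\alpha M_g(\zeta)\|\le C_N(n+1)^N(1+|\zeta|)^N\|g\|_{(N+6)}\ ,\qquad|\alpha|\le N\ .
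\]
Apply this to $\tilde g=(1+\xi_1^2)^Ng$. Since $M_g=(1+|\zeta|^4)^{-N}M_{\tilde g}$, the Leibniz rule gives \eqref{Mg}.
\end{proof}

\section{Schwartz correspondence for $K$-central functions on $M_2(\bC)$}

The maps $\cE_n$ and $\cT_n$ do not depend on $N$ and their bounds are polynomial in $n$, so the $K$-types can be summed directly.

\begin{proof}[Proof of Theorem~\ref{main}]
For $f\in\SGK$ and $\xi\in\bR^4$ set
\[
\cE f(\xi)=\sum_{(m,n)\in E}(\cE_nA_{m,n}f)(\xi_1,\xi_2)\ \eta\big(\xi_3-n(n+2)\big)\,\eta(\xi_4-m)\ .
\]
The points $(n(n+2),m)$ are distinct points of $\bZ^2$, so the sum is locally finite and its terms have disjoint supports. By Proposition~\ref{spectrum}, $\cE f=\cG f$ on $\Sigma_\cD$. On the support of the term of index $(m,n)$ we have $|\xi_3|+|\xi_4|\le C(1+|m|+n)^2$. Hence Theorem~\ref{reduced}\,(i) gives
\[
\|\cE f\|_{(N)}\le C_N\sup_{(m,n)\in E}(1+|m|+n)^{7N}\|A_{m,n}f\|_{(4N+10)}\ .
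\]
By Lemma~\ref{types}, $\cE$ is a continuous linear map into $\cS(\bR^4)$. In particular $\cG$ maps $\SGK$ continuously into $\cS(\Sigma_\cD)$.

Conversely, let $g\in\cS(\bR^4)$. Its slices $g_{m,n}=g(\,\cdot\,,\,\cdot\,,n(n+2),m)$ satisfy
\[
(1+|m|+n)^M\|g_{m,n}\|_{(N)}\le 2^M\|g\|_{(M+N)}\ ,\qquad M,N\in\bN\ .
\]
By Theorem~\ref{reduced}\,(ii) and Lemma~\ref{types}, there is a function $\cT g\in\SGK$, depending linearly and continuously on $g$, with $A_{m,n}\cT g=\cT_ng_{m,n}$ for all $(m,n)\in E$. By \eqref{transform}, $\cG\cT g=g$ on $\Sigma_\cD$. Since $\cG$ is injective, $\cT g$ depends only on the restriction of $g$ to $\Sigma_\cD$. Thus $\cT$ induces a continuous map on the quotient $\cS(\Sigma_\cD)$, and this map is the inverse of $\cG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR1} F. Astengo, B. Di Blasio, F. Ricci, \emph{Gelfand transforms of polyradial Schwartz functions on the Heisenberg group}, J. Funct. Anal. \textbf{251} (2007), 772--791.

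\bibitem{ADR2} F. Astengo, B. Di Blasio, F. Ricci, \emph{Gelfand pairs on the Heisenberg group and Schwartz functions}, J. Funct. Anal. \textbf{256} (2009), 1565--1587.

\bibitem{ADR3} F. Astengo, B. Di Blasio, F. Ricci, \emph{On the Schwartz correspondence for Gelfand pairs of polynomial growth}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{32} (2021), 79--96.

\bibitem{ADR4} F. Astengo, B. Di Blasio, F. Ricci, \emph{Schwartz correspondence for the complex motion group on $\bC^2$}, J. Funct. Anal. \textbf{285} (2023), 110068. Statement numbers refer to arXiv:2105.13045.

\bibitem{ADR5} F. Astengo, B. Di Blasio, F. Ricci, \emph{Schwartz correspondence for real motion groups in low dimensions}, arXiv:2402.10848.

\bibitem{DS} R. D\'\i az Mart\'\i n, L. Saal, \emph{A novel approach through spherical functions in the characterization of invariant functions}, arXiv:2510.01043.

\bibitem{Dix} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960), 13--25.

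\bibitem{FR} F. Ferrari Ruffino, \emph{The topology of the spectrum for Gelfand pairs on Lie groups}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{10} (2007), 569--579.

\bibitem{FRY1} V. Fischer, F. Ricci, O. Yakimova, \emph{Nilpotent Gelfand pairs and spherical transforms of Schwartz functions I: rank-one actions on the centre}, Math. Z. \textbf{271} (2012), 221--255.

\bibitem{FRY2} V. Fischer, F. Ricci, O. Yakimova, \emph{Nilpotent Gelfand pairs and Schwartz extensions of spherical transforms via quotient pairs}, J. Funct. Anal. \textbf{274} (2018), 1076--1128.

\bibitem{Mar} A. Martini, \emph{Algebras of differential operators on Lie groups and spectral multipliers}, PhD thesis, Scuola Normale Superiore, Pisa, 2010, arXiv:1007.1119.

\bibitem{RS} F. Ricci, A. Samanta, \emph{Spherical analysis on homogeneous vector bundles}, Adv. Math. \textbf{338} (2018), 953--990.

\end{thebibliography}

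\end{document}
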